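\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oQ}{\mathcal{Q}}
\newcommand{\oR}{\mathcal{R}}
\newcommand{\oT}{\mathcal{T}}
\newcommand{\Fr}{\mathbb{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\partial}
\newcommand{\oo}{\circ}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lm}{lm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{sublemma}[definition]{Sublemma}
\newtheorem{example}[definition]{Example}
\newtheorem{convention}[definition]{Convention}

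\title{Minimal models beyond Koszul duality\\ and the gap conjecture of Markl and Remm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the homology of the skeleta of free resolutions of operads.
This gives all generators of the minimal model for every operad whose threefold compositions vanish, in particular the anti-associative operad, and for every truncation of a Koszul operad.
We then find a basis and the Hilbert series of the mock partially associative $n$-ary operad for every $n$, which solves a problem of Dotsenko, Markl and Remm.
We also prove the conjecture of Markl and Remm that the minimal model of this operad has a gap of length $n-1$.
\end{abstract}

\section{Introduction}

Deformations of an algebra over an operad $\oP$ are controlled by a cochain complex built from a free resolution of $\oP$ \cite{Cotangent}.
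The smallest such complex comes from the minimal model \cite{Models}, and its terms are indexed by the generators of that model.
If $\oP$ is Koszul, the generators are read off from the quadratic dual \cite{GK}.

Outside the Koszul case there is no such recipe.
Gr\"obner bases produce resolutions \cite{DK}, but in general not minimal ones.
M.~Doubek \cite{Doubek} expressed the cohomology as an Ext of operadic modules and used this to treat diagrams of algebras.
He also pointed to the non-Koszul \emph{quadratic} operads as a poorly understood class, referring to the examples of Markl and Remm \cite{MR1}.

Up to regrading, there are two such examples for each $n\geq 2$.
The \emph{mock partially associative} operad $\oQ_n$ has one $n$-ary generator $\mu$ of degree $0$ and one relation
$$\mu\oo_1\mu+\mu\oo_2\mu+\cdots+\mu\oo_n\mu=0.$$
For odd $n$ it describes the partially associative algebras of \cite{Gnedbaye}.
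Its quadratic dual $\oT_n$ describes a totally associative $n$-ary operation of odd degree.
For $n=2$ both become, up to suspension, the \emph{anti-associative} operad, given by $(ab)c+a(bc)=0$.
Markl and Remm proved that these operads are not Koszul for $n\leq 7$, and Dotsenko, Markl and Remm \cite{DMR} proved it for all $n$.
Three questions were left open.

The first concerns the minimal model of the anti-associative operad, whose initial part was found in \cite{MR1}.
We determine all of its generators.
The number of generators of arity $m\geq 2$ and degree $m-2-j$ is the coefficient of $t^mu^j$ in $y+y^2+y^3$, where
$$y=t+u\,(4y^5+6y^6+6y^7+3y^8+y^9).$$

This is a special case of a general theorem.
If a free resolution of an operad $\oQ$ is cut off at degree $r$, the homology of the resulting dg operad is freely generated over $\oQ$ by a single operadic module, and its size is given by a recursion (Theorem \ref{Skeleton}).
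We obtain the generators of the minimal model of every operad whose threefold compositions vanish, and of every truncation of a Koszul operad (Theorem \ref{Nilpotent}).
The latter class includes nilpotent Lie, associative and commutative algebras of any fixed class.
As a by-product we get the integral homology of Stasheff's $A_n$-operads.

The second question asks for the dimensions of the components of $\oQ_n$.
They were known for $n\leq 3$ \cite{GR,BB}.
The general case is stated as an open problem in \cite{DMR}, where the Gr\"obner basis is reported to look intractable.
We construct a basis of $\oQ_n$ for every $n$ and give a finite system of polynomial equations for its Hilbert series (Theorem \ref{Hilbert}).
Together with the general theorem, this determines the generators of the minimal model of every $\oT_n$.

The third is the conjecture of \cite{MR2} that the minimal model of $\oQ_n$ has a gap of length $n-1$.
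We prove it in Theorem \ref{Gap}.
We also show that the Ginzburg--Kapranov functional equation fails for every $\oQ_n$, which was left undecided in \cite{DMR}.

The general theorem has predecessors for associative algebras.
These are L\"ofwall's description of the Yoneda algebra of a ring with radical cube zero \cite{Lofwall}, the results of Golod and Levin on quotients by powers of the maximal ideal \cite{Golod1,Levin}, and Golod's theorem on the Shafarevich complex \cite{Golod2}.
Our basis of $\oQ_n$ comes from the constants of a derivation of a free associative algebra.
The formula for these constants is modelled on the familiar constants of Weitzenb\"ock derivations (see \cite{DG}), and the words which index them resemble Anick's chains \cite{Anick}.

Two things are not done here.
For the minimal models above, we determine the generators and the quadratic part of the differential; the higher terms are given by homotopy transfer and we have no closed formula for them.
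For $\oQ_n$ itself with $n\geq 3$, we determine the generators only up to the end of the gap and in the first weight after it.

\begin{convention}
The ground field $k$ has characteristic $0$.
In Sections \ref{SecBasics} and \ref{SecSkeleta}, operads may be symmetric or non-symmetric, and in the non-symmetric case the general results hold over any field.
The operads $\oQ_n$ and $\oT_n$ are non-symmetric.
For operadic terminology we refer to \cite{LV}.
\end{convention}

\tableofcontents
\bigskip

In \textbf{Section \ref{SecBasics}}, we fix notation and recall how the minimal model is related to the bar construction.

In \textbf{Section \ref{SecSkeleta}}, we compute the homology of a skeleton and apply the result to nilpotent operads.

In \textbf{Section \ref{SecGap}}, we study $\oQ_n$.
Section \ref{SecConstants} contains the construction of the basis.
The Hilbert series and the gap are deduced from it in Sections \ref{SecCounting} and \ref{SecProofGap}.

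\section{Basics} \label{SecBasics}

We use the following notation and conventions:
\begin{itemize}
\item Collections vanish in arity $0$ and are finite dimensional in each arity. Operads are one-dimensional in arity $1$.
\item $I$ is the unit collection, $\ol{\oP}$ is the part of an operad $\oP$ in arities $\geq 2$, and $\Fr(G)$ is the free operad on $G$.
\item Collections may carry an additional \emph{internal} grading, which is preserved by all maps and affects only the Koszul signs. The word \emph{degree} refers to the homological grading.
\item The Hilbert series of a collection $M$ is $f_M(t):=\sum\dim M(m)\,t^m$ in the non-symmetric case and $f_M(t):=\sum\dim M(m)\,t^m/m!$ in the symmetric case.
\item $[t^m]f$ is the coefficient of $t^m$ in $f$.
\end{itemize}
The composition product $M\oo N$ is exact in $M$.
It satisfies $f_{M\oo N}=f_M(f_N)$ and the K\"unneth formula $H_*(M\oo N)\cong H_*(M)\oo H_*(N)$.

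\subsection{Algebras and modules}

A \textbf{$\oQ$-algebra} in collections is a collection $W$ with an associative unital action $\oQ\oo W\to W$.
The free one on $Y$ is $\oQ\oo Y$.

An \textbf{operadic $\oQ$-module}, in the sense of \cite{Doubek}, is a collection $Z$ with compositions $q\oo_i z$ and $z\oo_i q$, for $q\in\oQ$ and $z\in Z$, which obey the operad axioms.
We write $\oQ[Z]$ for the operad freely generated by $Z$ over $\oQ$.
It is the quotient of the coproduct of $\oQ$ and $\Fr(Z)$ in which these compositions are identified with their values in $Z$.

\subsection{Minimal models} \label{SecModels}

Let $\oP=\bigoplus_{w\geq0}\oP^{(w)}$ be an operad with zero differential, graded by \emph{weight}, such that $\oP^{(0)}=I$ and $\oP^{(1)}$ generates $\oP$.
Let $\D\oP$ be the linear dual of its bar construction.
This is a free operad on the duals of the $\oP^{(w)}$, $w\geq1$, with the differential dual to the composition.
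We place the dual of $\oP^{(w)}$ in degree $w-1$ and absorb the rest of the usual degree into the internal grading.

Put $\oP^!:=H_0(\D\oP)$.
Up to operadic suspension, this is the quadratic dual of the quadratic part of $\oP$.
The operad $\oP$ is Koszul iff $\D\oP$ has no homology in positive degrees.

Let $(\Fr(X),\dd)\to\oP$ be the minimal model.
We grade it so that the generators of $\oP$ have degree $0$, the relations have degree $1$, and so on.
We use the standard fact (see \cite{DK,DCV}) that $X$ is dual to the part of $H_*(\D\oP)$ of positive weight:
\begin{equation} \label{Dictionary}
X^{(w)}_{w-1-i}\cong\big(H_i(\D\oP)^{(w)}\big)^*,\qquad w\geq1.
\end{equation}
The differential of the minimal model is dual to the homotopy operad structure transferred to $H_*(\D\oP)$.
In particular, its quadratic part is dual to the composition in $H_*(\D\oP)$.
The operadic cochains of a $\oP$-algebra $A$ are the maps of collections $X\to\mathcal{E}\mathit{nd}_A$.

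\begin{example} \label{ExStart}
The operad $\oT_n$ is one-dimensional in weights $0,1,2$ and vanishes in higher weights \cite{MR1}.
With its generator in internal degree $-1$, we have (see \cite[Section 2]{DMR})
$$\D\oT_n=(\Fr(\mu,\xi),\dd),\qquad \dd\mu=0,\qquad \dd\xi=\sum_{i=1}^n\mu\oo_i\mu.$$
Here $\mu$ has arity $n$, weight $1$ and degree $0$, while $\xi$ has arity $2n-1$, weight $2$ and degree $1$.
Thus $\oT_n^!=\oQ_n$.
\end{example}

\section{Homology of skeleta} \label{SecSkeleta}

\subsection{The root complex}

\begin{definition}
Let $r\geq1$.
An \textbf{$r$-skeleton} is a dg operad $\oO=(\Fr(G),\dd)$ such that $G=G_0\op\cdots\op G_r$ is concentrated in degrees $0,\ldots,r$ and arities $\geq2$, and $H_i(\oO)=0$ for $0<i<r$.
We write $\oQ:=H_0(\oO)$.
\end{definition}

The generators of degree $\leq r$ in a free resolution of $\oQ$ generate an $r$-skeleton.
For $r=1$ the condition on homology is empty, so every presentation of $\oQ$ in arities $\geq2$ gives a $1$-skeleton.

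Separating the root vertex of a tree identifies $\ol{\oO}$ with $G\oo\oO$.
Hence, for a dg $\oO$-algebra $W$, the collection $G\oo W=\ol{\oO}\oo_{\oO}W$ has a differential.
On $g(w_1,\ldots,w_m)$ it is the sum of the terms containing some $\dd w_i$ and of $(\dd g)(w_1,\ldots,w_m)$.
In the last expression, the root of each tree in $\dd g$ is kept and all other vertices act on $W$.

\begin{definition}
The \textbf{root complex} $C(W)$ is the cone of the action $G\oo W\to W$.
Its \emph{columns} are
$$C_0(W):=W,\qquad C_p(W):={\uparrow}\,G_{p-1}\oo W\quad\mbox{for }1\leq p\leq r+1,$$
where $\uparrow$ is the suspension.
\end{definition}

The terms coming from the differential of $W$ preserve $p$, and all other terms lower it.
If $W$ is a $\oQ$-algebra with zero differential, the differential of $C(W)$ lowers $p$ by exactly $1$.
Put
$$K:=\Ker\big(C_{r+1}(\oQ)\to C_r(\oQ)\big),$$
regarded as a subcollection of $G_r\oo\oQ$ and hence \emph{placed in degree $r$}.

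The same construction makes sense for a full resolution of $\oQ$.
In that case $C(\oQ)$ is the quotient of Doubek's complex of free modules $\mathcal{M}\ol{\mathcal{DR}}$ \cite{Doubek} by the left action of $\ol{\oQ}$.

\begin{lemma} \label{Root}
The homology of $C(\oO)$ is $I$.
For a graded collection $Y$, the homology of $C(\oQ\oo Y)$ is $Y$ in column $0$, is $K\oo Y$ in column $r+1$, and vanishes in the other columns.
\end{lemma}

\begin{proof}
The complex $C(\oO)$ is the cone of the inclusion $\ol{\oO}\to\oO$, which gives the first claim.

Filter the surjection $C(\oO)\to C(\oQ)$ by columns.
By the K\"unneth formula, the map induced on the homology of each column is onto and its kernel lies in degrees $\geq r$.
Hence the kernel of $C(\oO)\to C(\oQ)$ has no homology in degrees $<r$.
So $H_p(C(\oO))\to H_p(C(\oQ))$ is onto for $p\leq r$.
Since $H_0(C(\oQ))=I$, this proves the second claim for $Y=I$.
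The general case follows from $C(\oQ\oo Y)=C(\oQ)\oo Y$.
\end{proof}

\subsection{The structure theorem}

\begin{theorem} \label{Skeleton}
Let $\oO$ be an $r$-skeleton and let $H:=H_*(\oO)$.
\begin{enumerate}
\item $H$ is a free $\oQ$-algebra:
$$H\cong\oQ\oo Y,\qquad\mbox{where}\qquad Y\cong I\op K\oo Y.$$
In particular, $H$ is concentrated in degrees divisible by $r$.
\item The natural morphism of operads $\oQ[H_r]\to H$ is an isomorphism.
\end{enumerate}
If $\oO$ is graded by weight, these isomorphisms preserve the weight.
\end{theorem}

Since $K(1)=0$, the equation for $Y$ determines it by induction on arity.

\begin{proof}
Filter $C(\oO)$ by columns.
The spectral sequence has $(E^1,d^1)=C(H)$, where $H$ is viewed as a $\oQ$-algebra with zero differential.
It converges to $I$ by Lemma \ref{Root}.
Let $q$ denote the sum of the degrees of the factors from $H$.
The differential $d^s$ lowers the column by $s$ and raises $q$ by $s-1$.

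Choose a graded subcollection $Y\subset H$ complementary to the image of $\ol{\oQ}\oo H$.
Then $\varphi:\oQ\oo Y\to H$ is onto.
We prove by induction on $m$ that $\varphi(m)$ is injective and that $Y(m)$ lies in degrees divisible by $r$.
This is clear for $m=1$.

Let $m>1$ and $N:=\Ker\varphi(m)$.
By the choice of $Y$, we have $N\subset(\ol{\oQ}\oo Y)(m)$.
In arity $m$, the columns $p\geq1$ of $C(W)$ involve only arities $<m$ of $W$.
So the map $C(\oQ\oo Y)(m)\to C(H)(m)$ is bijective in these columns.
In column $0$ it is onto with kernel $N$, and it is bijective on the homology of that column.
By Lemma \ref{Root}, the page $E^2$ in arity $m$ therefore consists of
$$Y(m)\mbox{ in column }0,\qquad N\mbox{ in column }1,\qquad (K\oo Y)(m)\mbox{ in column }r+1.$$

By induction, $q$ is divisible by $r$ on the last two spaces.
The only higher differential which could involve $N$ is $d^r$ from column $r+1$, and it occurs only if $r\geq2$.
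It raises $q$ by $r-1$, so it vanishes.
Thus $N$ survives to $E^\infty$, which is zero in arity $m$.
Hence $N=0$, and the remaining differential
\begin{equation} \label{Transgression}
d^{r+1}:(K\oo Y)(m)\to Y(m)
\end{equation}
is an isomorphism.
It raises $q$ by $r$.
This completes the induction and proves the first statement.

For the second, we make \eqref{Transgression} explicit.
Each $\alpha\in K$ is represented by a chain $c_\alpha\in C(\oO)$ whose boundary lies in column $0$.
Let $z_\alpha\in H_r$ be the class of this boundary.
We choose $c_\alpha$ to be linear and equivariant in $\alpha$.
Substituting cycles of $\oO$ into the inputs of $c_\alpha$ shows that $d^{r+1}$ sends $\alpha(y_1,\ldots,y_l)$ to the class of $z_\alpha(y_1,\ldots,y_l)$.
So we may choose the complement $Y$, arity by arity, to be spanned by the unit and the elements $z_\alpha(y_1,\ldots,y_l)$ with $y_i\in Y$.
In particular, $H_r$ is spanned by the elements $a\oo_i z_\alpha$, $a\in\oQ$, up to permutations of inputs.

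The same iterated compositions can be formed in $\oQ[H_r]$.
They define a map $\psi:\oQ\oo Y\to\oQ[H_r]$ lifting the isomorphism $\varphi$, and it remains to show that $\psi$ is onto.
Its image contains the unit and is closed under the operations from $\oQ$.
Let $z\in H_r$ and $a_1,\ldots,a_l\in\oQ$.
In $\oQ[H_r]$, the composite $z(a_1,\ldots,a_l)$ belongs to $H_r$, so it is a sum of elements $a\oo_i z_\alpha$.
Substituting elements of $\psi(Y)$ into $a\oo_i z_\alpha$ gives an element of the image of $\psi$.
Hence the image is also closed under the operations from $H_r$, and so it is all of $\oQ[H_r]$.

If there is a weight grading, all the choices above can be made homogeneous.
\end{proof}

\subsection{Minimal models of nilpotent operads}

\begin{theorem} \label{Nilpotent}
Let $\oP$ be as in Section \ref{SecModels}.
Suppose that either
\begin{enumerate}
\item $c=2$ and $\oP^{(w)}=0$ for $w>2$, or
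\item $c\geq2$ and $\oP$ is the quotient of a Koszul operad $\oR$ by its part of weight $>c$.
\end{enumerate}
Then $\D\oP$ is a $(c-1)$-skeleton, so the generators of the minimal model of $\oP$ are given by \eqref{Dictionary} and Theorem \ref{Skeleton}.
Explicitly, put
$$f:=f_{\oP^!},\qquad \kappa(t):=(-1)^c\Big(\sum_{w=0}^c(-1)^wf_{\oP^{(w)}}(f(t))-t\Big),$$
and let $y(t,u)$ be the solution of $y=t+u\kappa(y)$.
Every generator of weight $w$ has degree $w-1-j(c-1)$ for some $j\geq0$.
The Hilbert series of the generators with a given $j$ is the coefficient of $u^j$ in $f(y)-t$, and
\begin{equation} \label{Lagrange}
[t^mu^j]\,f(y)=\frac1m\binom{m+j-1}{j}\,[t^{m+j-1}]\,f'(t)\kappa(t)^j.
\end{equation}
\end{theorem}

\begin{proof}
In the first case, $\D\oP$ is generated in degrees $0$ and $1$.
In the second case, $\D\oP$ is the suboperad of $\D\oR$ generated in degrees $\leq c-1$, so the two have the same homology in degrees $<c-1$.

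The column $C_w(\oP^!)$ has Hilbert series $f_{\oP^{(w)}}(f)$.
Taking the Euler characteristic in Lemma \ref{Root} gives $f_K=\kappa$.
Theorem \ref{Skeleton} now says that $f(y)$ is the Hilbert series of $H_*(\D\oP)$, with $u^j$ marking the degree $j(c-1)$.
By Lagrange's formula, the coefficient of $u^j$ for $j\geq1$ is $\frac1{j!}(\frac{d}{dt})^{j-1}(f'\kappa^j)$.
This gives \eqref{Lagrange}, which is obvious for $j=0$.
\end{proof}

\begin{example} \label{ExAnti}
Take $n=2$ in Example \ref{ExStart}.
The anti-associative operad $\oQ_2$ is an operadic suspension of $\oT_2$ \cite{MR1}, so their minimal models have the same numbers of generators.
We have $f=t+t^2+t^3$ and
$$\kappa=f^3-f^2+f-t=4t^5+6t^6+6t^7+3t^8+t^9.$$
This is the formula from the Introduction.
By \eqref{Lagrange}, there are generators of arity $m\geq2$ and degree $m-2-j$ iff $4j+1\leq m\leq 8j+3$.
The first numbers of generators are
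$$
\begin{array}{c|ccccccccccc}
m&2&3&4&5&6&7&8&9&10&11&12\\ \hline
j=0&1&1&&&&&&&&&\\
j=1&&&&4&14&30&33&25&11&3&\\
j=2&&&&&&&&80&440&1368&2652
\end{array}
$$
Each generator of arity $m$ contributes one copy of $\mathrm{Hom}(A^{\ot m},A)$ to the cochain complex of an anti-associative algebra $A$.
Arity $9$ is the first in which the Euler characteristic does not give the number of generators.
\end{example}

\begin{example}
Let $\oP$ be the symmetric operad of Lie algebras which are nilpotent of class at most $\gamma$, where $\gamma\geq3$.
Then $c=\gamma-1$ and $f=e^t-1$.
Differentiating the definition of $\kappa$ gives
$$\kappa(t)=\int_0^t(e^s-1)^\gamma\,ds.$$
The generators of arity $m\geq2$ and degree $m-2-j(\gamma-2)$ form a space of dimension $\frac{(m+j-1)!}{j!}\,[t^{m+j-1}]\,e^t\kappa(t)^j$.
\end{example}

\begin{example}
Let $\oP$ be the non-symmetric associative operad truncated above arity $\gamma\geq3$.
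Up to operadic suspension, $\D\oP$ is the cellular chain operad of Stasheff's $A_\gamma$-operad.
The space $A_\gamma(m)$ is the union of the faces of the associahedron given by trees with $m$ leaves and all vertices of arity $\leq\gamma$.
Here $f=t/(1-t)$ and $\kappa=t^{\gamma+1}/(1-t)^\gamma$ over every field.
So the integral homology of $A_\gamma(m)$ is free, is concentrated in degrees divisible by $\gamma-2$, and
$$\mathrm{rank}\,H_{j(\gamma-2)}(A_\gamma(m))=\frac1m\binom{m+j-1}{j}\binom{m}{j\gamma+1}.$$
For $\gamma=3$ and $j=1$ this is the rank $\binom m4$ found by Barcelo, Severs and White \cite{BSW}.
\end{example}

\section{The minimal model of $\oQ_n$ has a gap of length $n-1$} \label{SecGap}

\subsection{Statements}

Fix $n\geq2$.
To apply Theorem \ref{Nilpotent} to $\oT_n$, we need the dimensions of the spaces $\oQ_n^{(w)}=\oQ_n((n-1)w+1)$.

\begin{theorem} \label{Hilbert}
Put $s_0:=1$.
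The system
\begin{align}
s_m&=s_{m-1}+x\sum_{j=1}^{m-1}g_j\,s_{n-j}\,s_{m-1-j}&&(1\leq m\leq n), \label{EqS}\\
g_m&=s_m^2-\sum_{j=1}^{m-1}g_j\,s_{m-j}^2&&(1\leq m\leq n-1) \label{EqG}
\end{align}
has a unique solution in power series in $x$, and
$$\sum_{w\geq0}\dim\oQ_n^{(w)}\,x^w=1+x\,s_n(x).$$
This series is algebraic over $\mathbb{Q}(x)$.
\end{theorem}

\begin{corollary}
The generators of the minimal model of $\oT_n$ are counted by Theorem \ref{Nilpotent} with $c=2$ and
$$f(t)=t+t^ns_n(t^{n-1}),\qquad \kappa=f^{2n-1}-f^n+f-t.$$
Their generating series $f(y)-t$ is algebraic over $\mathbb{Q}(t,u)$.
\end{corollary}

\begin{theorem} \label{Gap}
The minimal model of $\oQ_n$ has one generator in each of the weights $1$ and $2$, no generators in the weights $3,\ldots,n+1$, and at least one generator in weight $n+2$.
The Ginzburg--Kapranov equation $f-f^n+f^{2n-1}=t$ for $f=f_{\oQ_n}$ holds in weights $\leq n+1$ and fails in weight $n+2$.
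\end{theorem}

\begin{example}
For $n=2$ we get $s_2=1+x$.
For $n=3$ we get $s_2=1/(1-x)$, and the dimensions are $1,1,2$ followed by $w+1$ for $w\geq3$, as in \cite{GR,BB}.
For $n=4$ the equations for $s_2$ and $s_3$ are
$$s_2=1+xs_3,\qquad s_3=s_2+xs_3+xs_2(s_2^2-1),$$
and the dimensions are $1,1,3,11,42,153,565,2116,\ldots$.
For $n=2,3,4$, the number of generators in weight $n+2$ is $4$, $19$ and $96$ respectively.
\end{example}

Both theorems will follow from Lemma \ref{Basis} below.

\subsection{Constants of a derivation} \label{SecConstants}

Let $A:=\bigoplus_w\oQ_n^{(w)}$ be the free $\oQ_n$-algebra on one generator.
For the $1$-skeleton $\D\oT_n$, the sum over all arities of $C(\oQ_n)$ is, up to sign,
\begin{equation} \label{Three}
A^{\ot(2n-1)}\xrightarrow{\ \sum_i 1^{\ot(i-1)}\ot\mu\ot1^{\ot(n-i)}\ }A^{\ot n}\xrightarrow{\ \mu\ }A.
\end{equation}
By Lemma \ref{Root}, this complex is exact in the middle, and its homology on the right is $k$.
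The kernel on the left is $K$.
A tensor of weight $\omega$ in this kernel has weight $\omega+2$ in $K$.

We pass to the dual.
Let $U$ be the graded dual of $A$ and let $v$ span its part of weight $0$.
Let
$$B:=\bigoplus_{m\geq0}B_m,\qquad B_m:=U^{\ot m},$$
be the free associative algebra on $U$.
We call $m$ the \emph{length}.
Let $\delta$ be the derivation of $B$ which on $U$ is the transpose of $\mu$.
It raises the length by $n-1$ and lowers the weight by $1$.
Put $S:=\Ker\delta$ and $S_m:=S\cap B_m$.
The dual of \eqref{Three} is $B_1\xrightarrow{\delta}B_n\xrightarrow{\delta}B_{2n-1}$.
Hence
\begin{equation} \label{Loop}
\delta:U/kv\xrightarrow{\ \cong\ }S_n\qquad\mbox{and}\qquad K^*\cong B_{2n-1}/\delta B_n.
\end{equation}
So the generators of $B$ other than $v$ correspond to the constants of length $n$.
We use this to construct both at once.

\begin{definition}
We define formal symbols called \textbf{primes}, each with a length and a weight, by recursion on the weight.

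A \textbf{word} is a finite sequence of primes.
Its length $|w|$ and weight $\wt w$ are the sums of those of its primes.
A \textbf{window} of a word is an occurrence of consecutive primes of total length exactly $n$.
A \textbf{link} is a word with exactly two windows, one of them a prefix and the other a suffix.

The primes are the symbol $v$, of length $1$ and weight $0$, and one symbol $[w]$ for each link $w$, of length $|w|-n+1$ and weight $\wt w+1$.
\end{definition}

The two windows of a link may or may not overlap.
In any word, the windows are ordered from left to right.
The part of the word which extends from the start of a window to the end of the next window is a link.

We assign to each word $w$ a constant $\theta(w)\in S$ of the same length and weight.
Let $\theta$ be multiplicative and let $\theta(v):=v$.
If $e$ is a word of length $n$ and $\theta(e)$ is defined, then by \eqref{Loop} there is a unique $\ul{e}\in U$ of weight $\wt e+1$ with
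$$\delta\ul{e}=\theta(e).$$
For a link $w=e'a'=ae$ with windows $e'$ and $e$, put
\begin{equation} \label{Prime}
\theta([w]):=\theta(a)\,\ul{e}-\ul{e'}\,\theta(a').
\end{equation}
This is a constant, because $\delta$ sends both terms to $\theta(w)$.

\begin{example}
Let $n=3$.
The only prime of weight $1$ is $p:=[vvvv]$.
It has length $2$, and $\theta(p)=v\,\ul{vvv}-\ul{vvv}\,v$.
The words of length $3$ and weights $0$, $1$, $2$ are
$$vvv;\qquad vp,\ pv;\qquad v[vpv],\ [vpv]v,\ [pvvv],\ [vvvp].$$
They account for the dimensions $1,2,4$ of $\oQ_3$ in weights $1,2,3$.
\end{example}

A \textbf{marking} of a word $w$ is a choice of pairwise disjoint windows.
Its \emph{value} in $B$ is obtained from the product $\theta(w)$ by replacing the factor $\theta(e)$ of each marked window $e$ by $\ul{e}$.
A marking with $i$ marks has a value of length $|w|-i(n-1)$ and weight $\wt w+i$.
Let $\nu(w)$ be the largest possible number of marks.

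The \emph{leftmost} marking with $i$ marks consists of the first window, then the first window lying entirely to the right of it, and so on.
It exists for $0\leq i\leq\nu(w)$, and we denote its value by $\mk wi$.
Thus $\mk w0=\theta(w)$.

\begin{lemma} \label{Basis}
The elements $\mk wi$, where $w$ is a word and $0\leq i\leq\nu(w)$, form a basis of $B$.
Those with $i=0$ form a basis of $S$.
Those with $i=\nu(w)$ give a basis of $B/\delta B$.
\end{lemma}

The proof uses two sublemmas.
Let $F_i\subset B$ be the span of the values of all markings with at most $i$ marks, and let $F_{-1}:=0$.

\begin{sublemma} \label{Move}
The value of any marking of $w$ with $i$ marks is congruent to $\mk wi$ modulo $F_{i-1}$.
\end{sublemma}

\begin{sublemma} \label{Leading}
Suppose that the elements $v$ and $\ul{e}$, for $|e|=n$ and $\wt e<\omega$, form a basis of $U$ in weights $\leq\omega$.
Then the elements $\theta(w)$ with $\wt w\leq\omega$ are linearly independent.
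\end{sublemma}

\begin{proof}[Proof of Lemma \ref{Basis}]
We prove the first two statements by induction on the weight $\omega$.
The induction hypothesis for $S_n$ and \eqref{Loop} give the assumption of Sublemma \ref{Leading}.
Every monomial in $v$ and the elements $\ul{e}$ is the value of a marking.
By Sublemma \ref{Move}, the elements $\mk wi$ therefore span $B$ in weight $\omega$.

Applying $\delta$ to the value of a marking gives the sum over all ways to erase one mark.
Hence
$$\delta^iF_{i-1}=0,\qquad\delta^i\mk wi=i!\,\theta(w).$$
Suppose that a combination $\sum\lambda_{w,i}\mk wi$ of weight $\omega$ lies in $S$.
Let $i$ be the largest index with a nonzero coefficient.
If $i\geq1$, applying $\delta^i$ gives $\sum_w\lambda_{w,i}\theta(w)=0$, which contradicts Sublemma \ref{Leading}.
So only $i=0$ occurs.
This shows that the $\theta(w)$ span $S$ in weight $\omega$.
Applied to a combination equal to zero, it also shows, with Sublemma \ref{Leading}, that all the $\mk wi$ of weight $\omega$ are independent.

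For the last statement, Sublemma \ref{Move} gives
$$\delta\mk w{i+1}\equiv(i+1)\mk wi\pmod{F_{i-1}}\qquad\mbox{for }0\leq i<\nu(w).$$
By triangularity, we still have a basis of $B$ if we replace each $\mk wi$ with $i<\nu(w)$ by $\delta\mk w{i+1}$.
The new elements span $\delta B$.
\end{proof}

\begin{proof}[Proof of Sublemma \ref{Move}]
Let $e$ be a marked window and let $e'$ be the window of $w$ which immediately precedes it.
Suppose that $e'$ lies entirely to the right of all earlier marks.
Then the link $w'$ spanned by $e'$ and $e$ meets no other mark.
By \eqref{Prime}, moving the mark from $e$ to $e'$ changes the value by the value of a marking with $i-1$ marks, namely that of the word in which $w'$ is replaced by the prime $[w']$.

Using such moves, we bring the first mark to its leftmost position, then the second, and so on.
\end{proof}

\begin{proof}[Proof of Sublemma \ref{Leading}]
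Call the given basis elements of $U$ \emph{letters}, and order them so that letters of larger weight are larger.
Compare monomials of equal length lexicographically from the right.
The leading monomial is then multiplicative.
Write $\lm w$ for the leading monomial of $\theta(w)$.

In \eqref{Prime}, the last prime of $a'$ is also the last prime of $e$.
So each monomial of $\ul{e'}\,\theta(a')$ ends with a letter of weight at most $\wt e$, which is smaller than $\ul{e}$.
By induction on length, all $\theta(w)$ are nonzero, and
$$\lm(w_0v)=\lm(w_0)\,v,\qquad \lm(w_0[ae])=\lm(w_0a)\,\ul{e}$$
for a word $w_0$ and a link $ae$ with suffix window $e$.

We show by induction on length that a word is determined by its leading monomial.
The last letter tells which of the two formulas applies, and the first case is clear.
In the second case, the last letter determines $e$, and the other letters determine $w_0a$ by induction.
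So we know the word $w_0ae$.
The link $ae$ is the part of this word spanned by its last two windows.
Hence $w_0$ and $[ae]$ are determined.
Elements with distinct leading monomials are linearly independent.
\end{proof}

By \eqref{Loop}, we now have a basis of the dual of $\oQ_n$.
It also yields a basis of $\oQ_n$ consisting of trees.
Order the letters $\ul{e}$ of equal weight according to $\lm e$.
Define trees by $\tau(v):=1$ and
$$\tau(\ul{e}):=\mu(\tau(l_1),\ldots,\tau(l_n)),\qquad\mbox{where }\lm e=l_1\cdots l_n.$$
The value of $\ul{e}$ on $\mu(a_1,\ldots,a_n)$ is the value of $\theta(e)$ on $a_1\ot\cdots\ot a_n$.
By induction, a letter $l$ therefore takes the value $1$ on $\tau(l)$ and vanishes on $\tau(l')$ for $l'>l$.
So the trees $\tau(l)$ form a basis of $\oQ_n$.

\subsection{Counting words} \label{SecCounting}

An integer $i$ with $0\leq i\leq|w|$ is a \textbf{cut} of the word $w$ if $w$ has a prefix of length $i$.
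Otherwise we say that $i$ is \textbf{hidden}.
Windows correspond to pairs of cuts $i,i+n$.

\begin{proof}[Proof of Theorem \ref{Hilbert}]
Let $s_m$ be the generating series of words of length $m$, counted by weight.
By Lemma \ref{Basis} it is the Hilbert series of $S_m$.
By \eqref{Loop}, the Hilbert series of $A$ is $1+xs_n$.

For $j\geq1$, let $g_j$ count by total weight the pairs of words of length $j$ which have no common cut strictly between $0$ and $j$.
Splitting an arbitrary pair of words of length $m$ at its first positive common cut gives $s_m^2=\sum_{j=1}^mg_js_{m-j}^2$.
This is \eqref{EqG}.

Let $1\leq j\leq n-1$.
A word of length $n+j$ has both a prefix window and a suffix window iff it has the form $aba'$ with $|a|=|a'|=j$ and $|b|=n-j$.
It has another window, starting at $i$ with $0<i<j$, iff $i$ is a cut of both $a$ and $a'$.
So the links of length $n+j$ are counted by $g_js_{n-j}$, and the primes of length $j+1$ by $xg_js_{n-j}$.
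The only prime of length $1$ is $v$.
Removing the last prime of a word now gives \eqref{EqS}.

After elimination of the $g_j$, the system takes the form $s_m=1+xP_m(s_1,\ldots,s_n)$ with integer polynomials $P_m$.
Such a system has a unique solution in power series.
Its Jacobian matrix with respect to the $s_m$ is the identity at $x=0$, so the solution is algebraic over $\mathbb{Q}(x)$.
\end{proof}

\subsection{The gap} \label{SecProofGap}

\begin{lemma} \label{Hidden}
A word of weight $\omega\leq n-1$ has at most $\omega$ hidden positions.
\end{lemma}

\begin{proof}
Both numbers are additive under concatenation, and the claim holds for $v$.
So we argue by induction on $\omega$ and consider a prime $[w]$ of weight $\omega$.
Let $|w|=n+j$, so that $[w]$ has $j$ hidden positions.

Since $w$ is a link, for each $i$ with $0<i<\min(j,n)$ one of the positions $i$, $i+n$ is hidden in $w$.
These pairs are disjoint.
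The induction hypothesis for $w$ gives
$$\min(j,n)-1\leq\wt w=\omega-1\leq n-2.$$
Hence $j<n$ and $j\leq\omega$.
\end{proof}

\begin{lemma} \label{FirstK}
$K$ vanishes in weights $\leq n+1$ and does not vanish in weight $n+2$.
\end{lemma}

\begin{proof}
By \eqref{Loop} and Lemma \ref{Basis}, $\dim K^{(\omega+2)}$ is the number of elements $\mk w{\nu(w)}$ of length $2n-1$ and weight $\omega$.

Let $\mk wi$ have length $2n-1$ and weight at most $n-1$.
Then
$$|w|=(i+1)n+(n-1-i),\qquad \wt w\leq n-1-i.$$
Consider the $n-i$ arithmetic progressions
$$\{l,\ l+n,\ \ldots,\ l+(i+1)n\},\qquad 0\leq l\leq n-1-i.$$
They are disjoint subsets of $\{0,\ldots,|w|\}$.
By Lemma \ref{Hidden}, at most $n-1-i$ positions are hidden, so one of the progressions consists of cuts.
It gives $i+1$ disjoint windows.
Thus $i<\nu(w)$, which proves the vanishing.

The word $w=v^{n^2+n-1}$ has $\nu(w)=n$.
The element $\mk wn$ has length $2n-1$ and weight $n$, so $K^{(n+2)}\neq0$.
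\end{proof}

\begin{proof}[Proof of Theorem \ref{Gap}]
By Theorem \ref{Skeleton} and Lemma \ref{FirstK}, the morphism $\D\oT_n\to\oQ_n$ is a quasi-isomorphism in weights $\leq n+1$.
In weight $n+2$, the homology of $\D\oT_n$ in positive degrees is $K^{(n+2)}\neq0$, placed in degree $1$.

The minimal model of $\oQ_n$ is obtained from $\D\oT_n=\Fr(\mu,\xi)$ by adjoining generators, weight by weight, which kill the homology in positive degrees.
So no generator is adjoined in weights $\leq n+1$, and the generators of weight $n+2$ form a copy of $K^{(n+2)}$ in degree $2$.
Finally, $f-f^n+f^{2n-1}-t=f_K$ by Lemma \ref{Root}, so the statement about the functional equation also follows from Lemma \ref{FirstK}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anick} D.~J.~Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. 296 (1986).

\bibitem{BB} F.~Bagherzadeh, M.~Bremner, \emph{Gr\"obner bases and dimension formulas for ternary partially associative operads}, arXiv:1810.04042.

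\bibitem{BSW} H.~Barcelo, C.~Severs, J.~A.~White, \emph{The discrete fundamental group of the associahedron, and the exchange module}, arXiv:1012.2810.

\bibitem{DK} V.~Dotsenko, A.~Khoroshkin, \emph{Quillen homology for operads via Gr\"obner bases}, Doc. Math. 18 (2013), 707--747.

\bibitem{DMR} V.~Dotsenko, M.~Markl, E.~Remm, \emph{Non-Koszulness of operads and positivity of Poincar\'e series}, Doc. Math. 25 (2020), 309--328. Section numbers refer to arXiv:1604.08580.

\bibitem{Doubek} M.~Doubek, \emph{Gerstenhaber-Schack diagram cohomology from operadic point of view}, arXiv preprint, January 2011.

\bibitem{DG} V.~Drensky, C.~K.~Gupta, \emph{Constants of Weitzenb\"ock derivations and invariants of unipotent transformations acting on relatively free algebras}, J. Algebra 292 (2005).

\bibitem{DCV} G.~C.~Drummond-Cole, B.~Vallette, \emph{The minimal model for the Batalin--Vilkovisky operad}, Selecta Math. 19 (2013).

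\bibitem{GK} V.~Ginzburg, M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994), 203--272.

\bibitem{Gnedbaye} A.~V.~Gnedbaye, \emph{Op\'erades des alg\`ebres $(k+1)$-aires}, Contemp. Math. 202 (1997).

\bibitem{Golod1} E.~S.~Golod, \emph{On the homology of some local rings}, Dokl. Akad. Nauk SSSR 144 (1962).

\bibitem{Golod2} E.~S.~Golod, \emph{Homology of the Shafarevich complex and noncommutative complete intersections}, Fundam. Prikl. Mat. 5 (1999).

\bibitem{GR} N.~Goze, E.~Remm, \emph{Dimension theorem for free ternary partially associative algebras and applications}, J. Algebra 348 (2011).

\bibitem{Levin} G.~Levin, \emph{Local rings and Golod homomorphisms}, J. Algebra 37 (1975).

\bibitem{LV} J.-L.~Loday, B.~Vallette, \emph{Algebraic Operads}, Springer, 2012.

\bibitem{Lofwall} C.~L\"ofwall, \emph{On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra}, Lecture Notes in Math. 1183, Springer, 1986.

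\bibitem{Cotangent} M.~Markl, \emph{Cotangent cohomology of a category and deformations}, J. Pure Appl. Algebra 113 (1996).

\bibitem{Models} M.~Markl, \emph{Models for operads}, Comm. Algebra 24 (1996).

\bibitem{MR1} M.~Markl, E.~Remm, \emph{(Non-)Koszulness of operads for $n$-ary algebras, galgalim and other curiosities}, arXiv:0907.1505.

\bibitem{MR2} M.~Markl, E.~Remm, \emph{Operads for $n$-ary algebras -- calculations and conjectures}, Arch. Math. (Brno) 47 (2011), 377--387.

\end{thebibliography}

\end{document}
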